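\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[DIV=12]{typearea}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\Cub}{C_{\mathrm{ub}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Id}{Id}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\title{Optimal Error Bounds for the Amplitude Equation of the Space-Fractional Swift-Hohenberg Equation}
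\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Close to its first instability, the quadratic-cubic Swift-Hohenberg equation with fractional Laplacian $(-\Delta)^{\s/2}$ is formally described by a local Ginzburg-Landau equation. Kuehn and Throm justified this for $\s\in[1,2)$ and amplitudes in $H^{\theta+3}$, $\theta\geq1$, with an error of order $\eps^{3/2}$ in $H^\theta$. In this work, we determine the optimal order of the error for all $\s>0$ and all $\theta>0$, for amplitudes that lie only in $H^\theta$. If a quadratic term is present, this order is $\eps^{1/2+\min\{\theta,\s,1\}}$. In particular, for $\s<1$ the order $\eps^{3/2}$ then fails for every non-zero amplitude, however the initial data are chosen. We identify the non-local terms that are responsible and show that adding them to the amplitude equation restores the order $\eps^{3/2}$. We also treat amplitudes that do not decay. In the supercritical case, every small bounded solution is global and, after a transient, follows Ginzburg-Landau solutions with the optimal accuracy.
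\end{abstract}

\section{Introduction}\label{sec:intro}

The fractional Laplacian is the standard macroscopic model for superdiffusion \cite{MetzlerKlafter}, and it is natural to ask how much of the theory of pattern formation survives when it replaces the Laplacian; see \cite{Achleitneretal} for a survey. A basic test case is the fractional Swift-Hohenberg equation
\begin{equation}\label{eq:SH}
 \del_t u=-(1-(-\Delta)^{\s/2})^2u+pu-a_1u^2-a_2u^3,\qquad u(x,0)=u_0(x),
\end{equation}
where $u(x,t)\in\R$, $x\in\R$ and $a_1,a_2\in\R$. The zero solution loses stability at $p=0$ through the wave numbers $\pm1$. For $p=\eps^2$ one therefore looks for solutions close to a modulated wave
\begin{equation}\label{eq:psi}
 \eps\psi(x,t)=\eps\bigl(A(\eps x,\eps^2t)\ee^{\im x}+\bar A(\eps x,\eps^2t)\ee^{-\im x}\bigr),
\end{equation}
and a formal expansion leads to the Ginzburg-Landau equation
\begin{equation}\label{eq:GL}
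 \del_TA=\s^2\del_X^2A+A-\gamma\abs A^2A,\qquad \gamma=3a_2-\Bigl(4+\frac{2}{(2^\s-1)^2}\Bigr)a_1^2 .
\end{equation}

For local equations, such as \eqref{eq:SH} with $\s=2$, the validity of this approximation goes back to \cite{ColletEckmann,vanHarten,KSM92,Sch94a}. It is also known for such equations that small solutions develop the form \eqref{eq:psi} by themselves \cite{Eckhaus}, and that this leads to global existence \cite{Sch94b,MielkeSchneider}. We refer to \cite{ScU17} for an introduction and to \cite{BelinSchneider} for a recent extension to quasilinear systems.

The fractional problem was taken up by Kuehn and Throm \cite[Theorem~1.1]{KT}. They proved that for $\s\in[1,2)$, $\theta\geq1$ and a solution $A\in C^1([0,T_*],H^{\theta+3})$ of \eqref{eq:GL}, there are solutions of \eqref{eq:SH} with
\begin{equation}\label{eq:KT}
 \sup_{t\in[0,T_*/\eps^2]}\norm{u(t)-\eps\psi(t)}_{H^\theta}\lesssim\eps^{3/2}.
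\end{equation}
(Their constant $\s^2+\mathfrak c^+$ equals $(2^\s-1)^2$.) Logioti and Schneider \cite[Remark~6.3]{LogiotiSchneider} pointed out that the fractional character matters only at the wave number $0$. They concluded that their approximation result for a stochastic equation with purely cubic non-linearity on large periodic domains carries over to the fractional case. A quadratic term, however, excites precisely this wave number. To our knowledge, no approximation result is available for $a_1\neq0$ and $\s<1$, and it is not known whether \eqref{eq:KT} is sharp.

In this work, we settle both questions. The local equation \eqref{eq:GL} is valid for every $\s>0$, without any loss of derivatives, and we find the best possible exponent of $\eps$ in the error. For $a_1\neq0$ and $\s<1$, the error for smooth amplitudes is caused by the non-local term $8a_1^2\eps^\s A(-\Delta)^{\s/2}\abs A^2$, which is missing from \eqref{eq:GL}. Thus the return to a local equation observed in \cite{KT} holds to leading order for all $\s$, while $\s=1$ is the exact threshold below which the first correction is non-local.\medskip

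We proceed as follows. The rest of this section fixes notation and states the results. Section~\ref{sec:strategy} introduces time-dependent norms, proves semi-group estimates in them and formulates a general approximation theorem. Section~\ref{sec:nonlin} bounds the non-linear terms, and Section~\ref{sec:operator} inverts the fractional Swift-Hohenberg operator on the modes generated by the quadratic term. In Section~\ref{sec:residuum} we estimate the residuum and prove the general theorem. The upper bounds are deduced in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}.

\subsection{Fractional Laplacian and notion of solution}

We write $\hat f$ for the unitary Fourier transform, $D=-\im\del_x$, and $m(D)$ for the Fourier multiplier with symbol $m$. The support of $\hat f$ is called the spectrum of $f$. For $\s>0$ we set $(-\Delta)^{\s/2}=\abs D^\s$, so that \eqref{eq:SH} reads $\del_tu=\Lambda u+N(u)$ with
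\[
 \Lambda=p-\lambda(D),\qquad\lambda(\xi)=(1-\abs\xi^\s)^2,\qquad N(u)=-a_1u^2-a_2u^3 .
\]
The norm of $H^\theta$ is $\norm{(1+\xi^2)^{\theta/2}\hat f}_{L^2}$. We denote by $\Cub$ the bounded uniformly continuous functions and by $C_b^\theta$ the usual H\"older spaces (for integer $\theta$, functions with $\theta$ bounded continuous derivatives). For $\theta\geq0$ we have the product estimate
\begin{equation}\label{eq:tame}
 \norm{fg}_{H^\theta}\lesssim\norm f_{L^\infty}\norm g_{H^\theta}+\norm f_{H^\theta}\norm g_{L^\infty},
\end{equation}
see \cite[Corollary~2.86]{BCD}. Constants hidden in $\lesssim$, and the constants $c,\sigma>0$, never depend on $\eps$, $p$ or $t$.

A solution of \eqref{eq:SH} is a real-valued mild solution that is continuous in time with values in $\Cub$. Local well-posedness in this class is explained in Section~\ref{sec:semigroup}. A solution $A\in C([0,T_*],H^\theta)$ of \eqref{eq:GL}, where $\theta\geq0$, is a mild solution with
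\begin{equation}\label{eq:class}
 \sup_{0<T\leq T_*}T^{1/4}\norm{A(T)}_{L^\infty}<\infty .
\end{equation}
This condition is automatic for $\theta>1/2$. For smaller $\theta$ it describes the usual class in which the equation is solved (cf.\ \cite{Weissler}). Indeed, \eqref{eq:tame} and a contraction argument give a unique local solution in this class for every $A(0)\in H^\theta$, and it exists up to a prescribed time if $A(0)$ is small. By parabolic smoothing, a solution belongs to $C((0,T_*],H^m)$ for every $m$ and can be continued slightly beyond $T_*$.

\subsection{Main results}

In this subsection $p=\eps^2$, and $\psi$ is given by \eqref{eq:psi}. The order of the approximation is governed by the number
\begin{equation}\label{eq:rho}
 \rho=\begin{cases}\min\{\s,1\}&\text{if }a_1\neq0,\\ 1&\text{if }a_1=0,\ \s\neq1,\\ 2&\text{if }a_1=0,\ \s=1.\end{cases}
\end{equation}
Note that $\eps\psi$ itself has size $\eps^{1/2}$ in $H^\theta$.

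\begin{theorem}\label{thm:main}
 Let $\s>0$, $\theta>0$, $M>0$ and $\kappa=\min\{\theta,\rho\}$, and let $A\in C([0,T_*],H^\theta)$ solve \eqref{eq:GL}. There are $C,\eps_0>0$ such that the following holds for $0<\eps\leq\eps_0$. If $u_0\in H^\theta\cap\Cub$ satisfies
 \begin{equation}\label{eq:data}
  \norm{u_0-\eps\psi(0)}_{H^\theta}\leq M\eps^{1/2+\kappa}\qquad\text{and}\qquad\norm{u_0}_{L^\infty}\leq M\eps^{1/2},
 \end{equation}
 then the solution of \eqref{eq:SH} exists on $[0,T_*/\eps^2]$ and
 \[
  \sup_{t\in[0,T_*/\eps^2]}\norm{u(t)-\eps\psi(t)}_{H^\theta}\leq C\eps^{1/2+\kappa}.
 \]
 Initial data with \eqref{eq:data} exist if $M$ is large enough. For $\theta>1/2$ one can take $u_0=\eps\psi(0)$.
\end{theorem}

For $\s,\theta\geq1$ this gives \eqref{eq:KT} with three derivatives fewer than in \cite{KT}. The next theorem shows that the exponent $1/2+\kappa$ cannot be increased for any $\s$ and $\theta$. By a \emph{bounded family} we mean solutions $u_\eps$ of \eqref{eq:SH} on $[0,T_*/\eps^2]$, for $\eps$ in a set accumulating at $0$, with $\sup_{\eps,t}\norm{u_\eps(t)}_{L^\infty}<\infty$. Nothing else is assumed about their initial data. For $\theta>1/2$, any family that approximates $\eps\psi$ in $H^\theta$ is bounded.

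\begin{theorem}\label{thm:sharp}
 Let $\s>0$ and $(a_1,a_2)\neq(0,0)$.
 \begin{enumerate}[label=\textup{(\roman*)}]
  \item For every non-zero solution $A\in C([0,T_*],L^2)$ of \eqref{eq:GL}, every bounded family and $r\in\{2,\infty\}$,
  \[
   \liminf_{\eps\to0}\ \eps^{-(1-1/r+\rho)}\sup_{t\in[0,T_*/\eps^2]}\norm{u_\eps(t)-\eps\psi(t)}_{L^r}>0 .
  \]
  \item If $0<\theta<\theta'<\rho$, there is a solution $A\in C([0,T_*],H^\theta)$ of \eqref{eq:GL} such that, for every bounded family,
  \[
   \liminf_{\eps\to0}\ \eps^{-(1/2+\theta')}\sup_{t\in[0,T_*/\eps^2]}\norm{u_\eps(t)-\eps\psi(t)}_{L^2}>0 .
  \]
 \end{enumerate}
\end{theorem}

Hence, for $a_1\neq0$ and $\s<1$, the accuracy $\eps^{3/2}$ requires a different amplitude equation. We use
\begin{equation}\label{eq:NGL}
 \begin{gathered}
 \del_TA^\eps=\s^2\del_X^2A^\eps+A^\eps-\gamma\abs{A^\eps}^2A^\eps+4a_1^2A^\eps Q_\eps\abs{A^\eps}^2,\\
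 Q_\eps=\sum_{1\leq j<1/\s}(j+1)\,\eps^{j\s}(-\Delta)^{j\s/2}.
 \end{gathered}
\end{equation}

\begin{theorem}\label{thm:nonlocal}
 Let $\s\in(0,1)$ and $\theta\geq1$, and let $A\in C([0,T_*],H^\theta)$ solve \eqref{eq:GL}. For small $\eps$, equation \eqref{eq:NGL} has a unique mild solution $A^\eps\in C([0,T_*],H^\theta)$ with $A^\eps(0)=A(0)$. Let $\psi^\eps$ be given by \eqref{eq:psi} with $A^\eps$ in place of $A$. Then the solution of \eqref{eq:SH} with $u_0=\eps\psi(0)$ satisfies
 \[
  \sup_{t\in[0,T_*/\eps^2]}\norm{u(t)-\eps\psi^\eps(t)}_{H^\theta}\lesssim\eps^{3/2}.
 \]
\end{theorem}

Rolls and fronts do not belong to $H^\theta$. Our last theorem covers them, and its second part requires no modulated form of the initial data.

\begin{theorem}\label{thm:bounded}
 Let $\s>0$.
 \begin{enumerate}[label=\textup{(\roman*)}]
  \item Let $\theta,M>0$ and $\kappa=\min\{\theta,\rho\}$, and let $A\in C([0,T_*],\Cub)$ be a mild solution of \eqref{eq:GL} with $A(0)\in C_b^\theta$. If $\eps$ is small and $u_0\in\Cub$ satisfies $\norm{u_0-\eps\psi(0)}_{L^\infty}\leq M\eps^{1+\kappa}$, then the solution of \eqref{eq:SH} exists on $[0,T_*/\eps^2]$ and satisfies $\norm{u(t)-\eps\psi(t)}_{L^\infty}\lesssim\eps^{1+\kappa}$ there.
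  \item Let $\gamma>0$. There is $R_0>0$ such that for all small $\eps$ and all $u_0\in\Cub$ with $\norm{u_0}_{L^\infty}\leq R_0$, the solution of \eqref{eq:SH} is global and
  \[
   \norm{u(t)}_{L^\infty}\lesssim\eps+(1+t)^{-1/2}\qquad\text{for all }t\geq0 .
  \]
  Moreover, for every $T_*>0$ there are $C,\eps_0>0$ with the following property. For $\eps\leq\eps_0$, every such $u$ and every $t_0\geq\eps^{-2}$, there is a solution $A$ of \eqref{eq:GL} on $[\eps^2t_0,\eps^2t_0+T_*]$ with $\abs A\leq C$ and
  \[
   \sup_{t\in[t_0,t_0+T_*/\eps^2]}\norm{u(t)-\eps\psi(t)}_{L^\infty}\leq C\eps^{1+\rho}.
  \]
 \end{enumerate}
\end{theorem}

\section{Strategy and preparation}\label{sec:strategy}

The proof in \cite{KT} inserts a refined ansatz into \eqref{eq:SH}, and this costs derivatives of $A$. We argue in the opposite direction. Starting from the solution $u$, we show that its critical part solves the Ginzburg-Landau equation up to an explicit non-local term and a residuum. The derivatives needed for this come from the smoothing of the semi-group.

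Several ingredients are known from the local theory. Mode filters, and the observation that the square of the critical part has no critical component, are due to Schneider \cite{Sch94a}. Reductions that start from the true solution appear in \cite{Eckhaus,Melbourne}, and the comparison of mild formulations for rough amplitudes is familiar from the stochastic theory \cite{BHP}. The weight in (N3) below is modelled on \eqref{eq:class}.

From now on $0<\eps\leq1$. With a view to Theorem~\ref{thm:bounded}(ii), we allow any $p\in[0,\eps^2]$. We set
\[
 t_*=T_*/\eps^2,\qquad\ell(t)=(1+t)^{1/2},\qquad\s_1=\min\{\s,1\},
\]
\[
 n=\begin{cases}1&\text{if }a_1\neq0,\\2&\text{if }a_1=0,\end{cases}\qquad\qquad
 \zeta=\begin{cases}\ell^{-1}&\text{if }\s\neq1,\\\ell^{-4}&\text{if }\s=1.\end{cases}
\]
Note that $\rho\leq n$.

\subsection{The function spaces}

We treat three settings simultaneously. Each consists of a Banach algebra $\Y$, a function $h(t)$ giving the expected size of $\norm{u(t)}_{L^\infty}$, and a time-dependent norm on $\Y$. Let $\theta\geq0$.
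\begin{enumerate}[label=(N\arabic*)]
 \item $\Y=\Cub$, $h=\eps$ and $\norm f_{[t]}=h^{-1}\norm f_{L^\infty}$.
 \item $\Y=H^\theta\cap\Cub$, $h=\eps$ and $\norm f_{[t]}=\eps^{-1/2}\norm f_{H^\theta}+h^{-1}\norm f_{L^\infty}$.
 \item As in (N2), but with $h(t)=(\eps/\ell(t))^{1/2}$.
\end{enumerate}
We put $\rho_*=\rho$ in (N1) and (N2), and $\rho_*=\min\{\rho,1/2\}$ in (N3). A time-dependent function inside $\norm\cdot_{[t]}$ is evaluated at time $t$. By \eqref{eq:tame},
\begin{equation}\label{eq:product}
 \norm{fg}_{[t]}\lesssim h(t)\norm f_{[t]}\norm g_{[t]},
\end{equation}
and multiplication by $\ee^{\pm\im x}$ is uniformly bounded in these norms. On $[0,t_*]$ we have $\eps\ell\lesssim1$, and therefore
\begin{equation}\label{eq:h}
 \eps\lesssim h\lesssim\ell^{-1},\qquad h^n\leq\eps^{\rho_*},\qquad\int_0^{t_*}h^2\dd t\lesssim1,\qquad\int_0^{t_*}\ell^{-\alpha}\dd t\lesssim\eps^{\alpha-2}\quad(0\leq\alpha<2).
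\end{equation}

Let $W$ be the algebra of symbols $m$ for which $m(D)$ is convolution with a finite measure, and let $\norm m_W$ be the total variation of that measure. This norm is invariant under dilations. It bounds the operator norm of $m(D)$ on $L^r$, on $H^\theta$ and for each $\norm\cdot_{[t]}$. Fix a smooth partition of unity $\beta_j=\beta_0(2^{-j}\cdot)$, $j\in\mathbb Z$, of $\R\setminus\{0\}$, with $\beta_j$ supported in $I_j=\{2^{j-1}\leq\abs\xi\leq2^{j+1}\}$. The following standard criterion tolerates the singularity of $\lambda$ at $0$.

\begin{lemma}\label{lem:mult}
 Let $m\in C(\R)\cap C^1(\R\setminus\{0\})$ and put $[m](\xi)=\abs{m(\xi)}+\abs{\xi m'(\xi)}$. Then $\norm{m\beta_j}_W\lesssim\sup_{I_j}[m]$. In particular, if $[m]\leq K\min\{\abs{L\xi}^\alpha,\abs{L\xi}^{-\alpha}\}$ for some $\alpha,L>0$, then $\norm m_W\leq C_\alpha K$.
\end{lemma}

\begin{proof}
 The Cauchy-Schwarz inequality and Plancherel's theorem give $\norm f_W\lesssim\norm f_{H^1}$. Apply this to $f=m(2^j\cdot)\beta_0$ and sum over $j$.
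\end{proof}

\subsection{The mode filters}

Let $\chi\in C_c^\infty((-\frac14,\frac14))$ be even, with $0\leq\chi\leq1$ and $\chi=1$ on $[-\frac18,\frac18]$. We define
\[
 E_0=\chi(D),\qquad E_c=\chi(D-1)+\chi(D+1),\qquad E_s=\Id-E_c,\qquad\Psi[f]=f\ee^{\im x}+\bar f\ee^{-\im x},
\]
and denote the symbol of $E_s$ by $m_s$. A real function $u$ is split as
\begin{equation}\label{eq:split}
 u=u_c+u_s,\qquad u_s=E_su,\qquad u_c=E_cu=\Psi[b],\qquad b=E_0(\ee^{-\im x}u).
\end{equation}
The spectrum of $u_c^2$ lies in $\{0,\pm2\}+(-\frac12,\frac12)$. Hence
\begin{equation}\label{eq:nonres}
 E_0(\ee^{-\im x}u_c^2)=0\qquad\text{and}\qquad E_s(u_c^2)=u_c^2 .
\end{equation}

\subsection{Semi-group estimates}\label{sec:semigroup}

\begin{lemma}\label{lem:kernel}
 For $0<t\leq1$ we have $\norm{\ee^{-t\lambda}}_W\lesssim1$ and $\norm{\ee^{-t\lambda}}_{L^1}\lesssim t^{-1/(2\s)}$. For all $t\geq0$ we have $\norm{m_s\ee^{-t\lambda}}_W\lesssim\ee^{-\sigma t}$.
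\end{lemma}

\begin{proof}
 For $t\leq1$ put $L=t^{1/(2\s)}$, so that $t\lambda=(\sqrt t-\abs{L\xi}^\s)^2$. This gives the $L^1$ bound. It also gives, uniformly in $t$,
 \[
  \bigl[\ee^{-t\lambda}-\ee^{-t}\ee^{-L^2\xi^2}\bigr]\lesssim\min\{\abs{L\xi}^{\s_1},\abs{L\xi}^{-\s_1}\}.
 \]
 Since $\norm{\ee^{-L^2\xi^2}}_W=1$ and $m_s\in W$, Lemma~\ref{lem:mult} proves both $W$ bounds for $t\leq1$.

 On the support of $m_s$ we have $\lambda\geq c(1+\abs\xi^{2\s})$. Moreover, $[\lambda-1]\lesssim\abs\xi^\s+\abs\xi^{2\s}$. For $t\geq1$ it follows that $[m_s\ee^{-t\lambda}-\ee^{-t}\ee^{-\xi^2}]\lesssim t\ee^{-ct}\min\{\abs\xi^{\s_1},\abs\xi^{-\s_1}\}$, and Lemma~\ref{lem:mult} applies again.
\end{proof}

Lemma~\ref{lem:mult} also shows that $(\lambda-1)\phi\in W$ for $\phi\in C_c^\infty$. Thus $\Lambda$ acts boundedly on the elements of $\Y$ with spectrum in a fixed compact set. Elements with compact spectrum are dense, so by Lemma~\ref{lem:kernel} the semi-group $\ee^{t\Lambda}$ is strongly continuous on $\Y$. As $\Y$ is an algebra, \eqref{eq:SH} has a unique local mild solution in $\Y$, which continues as long as its norm stays bounded. The function $b$ in \eqref{eq:split} is then $C^1$ in time.

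Let $P(t)$ and $G(t)$ be the multipliers with symbols $\chi(\xi)\ee^{t(p-\lambda(1+\xi))}$ and $\ee^{t(p-\s^2\xi^2)}$. The symbol of $P(t)-G(t)$ is $\ee^{pt}(\mu_t-\nu_t)$, where
\[
 \mu_t=\chi\bigl(\ee^{-t\lambda(1+\xi)}-\ee^{-t\s^2\xi^2}\bigr),\qquad\nu_t=(1-\chi)\ee^{-t\s^2\xi^2}.
\]
For $\abs\xi\leq1/4$ the function $\lambda(1+\xi)$ is smooth, bounded below by $c\xi^2$, and satisfies
\begin{equation}\label{eq:Taylor}
 \lambda(1+\xi)=\s^2\xi^2+\s^2(\s-1)\xi^3+\Ord(\xi^4).
\end{equation}
If $\s=1$, it equals $\xi^2$ there. Consequently, for all $t\geq0$,
\begin{equation}\label{eq:munu}
 [\mu_t]\lesssim t\abs\xi^3\ee^{-ct\xi^2}\mathbf 1_{\abs\xi\leq1/4},\qquad[\nu_t]\lesssim\ee^{-ct\xi^2}\mathbf 1_{\abs\xi\geq1/8},\qquad\mu_t=0\ \text{ if }\s=1 .
\end{equation}

\begin{proposition}\label{prop:semigroup}
 We have $\norm{\mu_t}_W+\norm{\nu_t}_W\lesssim\zeta(t)$. In each of the settings \textup{(N1)--(N3)} and for $0\leq\tau\leq t\leq t_*$,
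 \begin{align}
  \norm{\ee^{(t-\tau)\Lambda}E_sf}_{[t]}&\lesssim\ee^{-\sigma(t-\tau)}\norm f_{[\tau]},\label{eq:sg1}\\
  \norm{\del_x^jP(t-\tau)f}_{[t]}&\lesssim\ell(t-\tau)^{-j}\norm f_{[\tau]}\qquad(j=0,1,2),\label{eq:sg2}\\
  \norm{(P-G)(t-\tau)f}_{[t]}&\lesssim\zeta(t-\tau)\norm f_{[\tau]}.\label{eq:sg3}
 \end{align}
\end{proposition}

\begin{proof}
 The factor $\ee^{pt}\leq\ee^{T_*}$ can be ignored. For $t\leq1$ the symbols $\mu_t$, $\nu_t$ and $\xi^j\chi\ee^{-t\lambda(1+\xi)}$ are clearly bounded in $W$. For $t\geq1$, \eqref{eq:munu} and Lemma~\ref{lem:mult} with $L=\ell(t)$ give the bound $\zeta(t)$ for $\mu_t$ and $\nu_t$. Since Gaussians are bounded in $W$, so is the symbol of $P(t)$. For $j=1,2$ we have $[\xi^j\chi\ee^{-t\lambda(1+\xi)}]\lesssim\abs\xi^j\ee^{-c\ell^2\xi^2}$, so the $W$ norm of this symbol is $\Ord(\ell^{-j})$. Together with Lemma~\ref{lem:kernel}, this settles (N1) and (N2), where the norm does not depend on time.

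 In (N3) it remains to account for the weight $h(t)^{-1}=\eps^{-1/2}\ell(t)^{1/2}$. For \eqref{eq:sg1} we use $\ell(t)\leq\ell(\tau)\ell(t-\tau)$ and decrease $\sigma$. For the other two estimates, the $W$ bounds suffice if $t-\tau\leq1+\tau$, because then $\ell(t)\lesssim\ell(\tau)$. Otherwise $t-\tau\geq1$ and $\ell(t)\lesssim\ell(t-\tau)$. The pointwise bounds above show that the symbols in \eqref{eq:sg2} and \eqref{eq:sg3} then have $L^2$ norms $\Ord(\ell^{-j-1/2})$ and $\Ord(\zeta\ell^{-1/2})$, evaluated at $t-\tau$. We conclude with $\norm{m(D)f}_{L^\infty}\leq\norm m_{L^2}\norm f_{L^2}\leq\eps^{1/2}\norm m_{L^2}\norm f_{[\tau]}$.
\end{proof}

\subsection{The approximation}

We work in the original variables. For $p=\eps^2$, the substitution $v(x,t)=\eps A(\eps x,\eps^2t)$ gives $\eps\psi=\Psi[v]$ and turns \eqref{eq:GL} into
\begin{equation}\label{eq:v}
 v(t)=G(t)v_0-\gamma\int_0^tG(t-\tau)\abs v^2v\dd\tau .
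\end{equation}
Given $u_0$ and $v_0$, we measure the discrepancy between the two linear evolutions by
\begin{equation}\label{eq:d}
 d(t)=P(t)(\ee^{-\im x}u_0)-G(t)v_0,\qquad\delta=\int_0^{t_*}h^2\norm d_{[\tau]}\dd\tau .
\end{equation}
The following theorem reduces the non-linear approximation problem to the linear one. It is proved in Section~\ref{sec:residuum}.

\begin{theorem}\label{thm:general}
 Fix one of the settings \textup{(N1)--(N3)} and $M,T_*>0$. There are $C,\delta_0,\eps_0>0$ such that the following holds for $\eps\leq\eps_0$ and $p\in[0,\eps^2]$. Let $u_0\in\Y$ be real, let $v\in C([0,t_*],\Y)$ solve \eqref{eq:v}, and assume
 \[
  \norm{u_0}_{[0]}\leq M,\qquad\sup_{t\leq t_*}\norm v_{[t]}\leq M,\qquad\delta\leq\delta_0 .
 \]
 Then the solution of \eqref{eq:SH} exists in $\Y$ on $[0,t_*]$. On this interval $\norm u_{[t]}\leq C$ and
 \begin{equation}\label{eq:general}
  \norm{u-\Psi[v]-\Psi[d]-\ee^{t\Lambda}E_su_0}_{[t]}\leq C(\delta+\eps^{\rho_*}).
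 \end{equation}
\end{theorem}

\section{Estimating the non-linearities}\label{sec:nonlin}

In Sections~\ref{sec:nonlin}--\ref{sec:residuum} we fix one of the three settings and a solution $u\in C([0,t_1],\Y)$ of \eqref{eq:SH}, where $t_1\leq t_*$, such that
\begin{equation}\label{eq:K}
 \norm u_{[t]}\leq K\qquad\text{for }t\in[0,t_1].
\end{equation}
Constants may depend on $K$ but not on $t_1$. The functions $b$, $u_c$ and $u_s$ from \eqref{eq:split} are then bounded in $\norm\cdot_{[t]}$ as well. We will repeatedly use \eqref{eq:product}, \eqref{eq:h} and
\begin{equation}\label{eq:conv}
 \int_0^t\ee^{-\sigma(t-\tau)}\ell(\tau)^{-\alpha}\dd\tau\lesssim\ell(t)^{-\alpha}\qquad(\alpha\geq0).
\end{equation}
Let $g=N(u)+a_1u_c^2$ be the non-linearity without its largest term.

\begin{lemma}\label{lem:stable}
 On $[0,t_1]$ we have
 \[
  \norm{u_s-\ee^{t\Lambda}E_su_0}_{[t]}\lesssim h^n,\qquad\norm{u_s}_{[t]}\lesssim\ell^{-4}+h^n,\qquad\norm g_{[t]}\lesssim h\ell^{-4}+h^2 .
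 \]
\end{lemma}

\begin{proof}
 We have $\norm{N(u)}_{[t]}\lesssim\abs{a_1}h+h^2\lesssim h^n$. The first two bounds follow from Duhamel's formula, \eqref{eq:sg1} and \eqref{eq:conv}. The third follows from $g=-a_1u_s(u+u_c)-a_2u^3$.
\end{proof}

The critical amplitude becomes slowly varying even if $u_0$ has no particular structure.

\begin{lemma}\label{lem:derivative}
 On $[0,t_1]$ we have $\norm{\del_xb}_{[t]}+\norm{\del_tb}_{[t]}\lesssim\ell^{-1}$.
\end{lemma}

\begin{proof}
 By \eqref{eq:nonres},
 \begin{equation}\label{eq:b}
  \del_tb=(p-\lambda(1+D))b+E_0(\ee^{-\im x}g),\qquad b=P(t)(\ee^{-\im x}u_0)+\int_0^tP(t-\tau)(\ee^{-\im x}g)\dd\tau .
 \end{equation}
 Lemma~\ref{lem:stable} gives $\int_0^{t_1}\norm g_{[\tau]}\dd\tau\lesssim1$ and $\norm g_{[t]}\lesssim\ell^{-2}$. We split the integral at $t/2$ and obtain from \eqref{eq:sg2}
 \[
  \norm{\del_xb}_{[t]}\lesssim\ell(t)^{-1}\Bigl(1+\int_0^{t/2}\norm g_{[\tau]}\dd\tau\Bigr)+\ell(t)^{-2}\int_{t/2}^t\ell(t-\tau)^{-1}\dd\tau\lesssim\ell(t)^{-1}.
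 \]
 Since $\lambda(1+\xi)/\xi$ is smooth near the spectrum of $b$, we have $\norm{\lambda(1+D)b}_{[t]}\lesssim\norm{\del_xb}_{[t]}$. As $p\lesssim\ell^{-2}$, the bound on $\del_tb$ follows from the first equation in \eqref{eq:b}.
\end{proof}

\section{The fractional Swift-Hohenberg operator}\label{sec:operator}

\subsection{The inverse near the wave numbers $0$ and $2$}

Let $\tilde\chi\in C_c^\infty((-\frac34,\frac34))$ be real, even and equal to $1$ on $[-\frac12,\frac12]$. We set
\[
 q_0(\xi)=\tilde\chi(\xi)\Bigl(\frac1{\lambda(\xi)}-1\Bigr),\qquad q_2(\xi)=\tilde\chi(\xi)\Bigl(\frac1{\lambda(2+\xi)}-\frac1{\lambda(2)}\Bigr).
\]
The symbol $q_2$ is smooth. The non-locality is carried by $q_0$, for which
\begin{equation}\label{eq:series}
 q_0(\xi)=\sum_{j\geq1}(j+1)\abs\xi^{j\s}\qquad\text{if }\abs\xi\leq\tfrac12 .
\end{equation}

\begin{lemma}\label{lem:q}
 We have $q_0,q_2\in W$ and, for every $L\geq1$,
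 \[
  \norm{q_2(D)f}_{[t]}\lesssim\norm{\del_xf}_{[t]},\qquad\norm{q_0(D)f}_{[t]}\lesssim L^{-\s_1}\bigl(\norm f_{[t]}+L^2\norm{\del_x^2f}_{[t]}\bigr).
 \]
\end{lemma}

\begin{proof}
 Both $q_2$ and $q_2/\xi$ belong to $C_c^\infty$. The symbol $q_0$ has compact support and $[q_0]\lesssim\abs\xi^{\s_1}$, so $q_0\in W$ by Lemma~\ref{lem:mult}. Since $\s_1\leq1$, we also have
 \[
  \bigl[q_0/(1+L^2\xi^2)\bigr]\lesssim L^{-\s_1}\min\{\abs{L\xi}^{\s_1},\abs{L\xi}^{-\s_1}\}.
 \]
 Hence this symbol has $W$ norm $\Ord(L^{-\s_1})$. We apply it to $f-L^2\del_x^2f$.
\end{proof}

\subsection{The slaved modes}

Define $y=y_0+y_2\ee^{2\im x}+\bar y_2\ee^{-2\im x}$ by
\begin{equation}\label{eq:y}
 y_0=-2a_1\bigl(1+q_0(D)\bigr)\abs b^2,\qquad y_2=-a_1\bigl(\lambda(2)^{-1}+q_2(D)\bigr)b^2 .
\end{equation}
Then $\lambda(D)y=-a_1u_c^2$ holds exactly, and $E_sy=y$. The stable part of $u$ is close to $y$.

\begin{lemma}\label{lem:slaved}
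 The function $w=u_s-y$ satisfies $\norm w_{[t]}\lesssim\ell^{-4}+h\ell^{-1}$ on $[0,t_1]$.
\end{lemma}

\begin{proof}
 We have $w=E_s(u-y)$ and $\Lambda y=py+a_1u_c^2$. By \eqref{eq:nonres}, $w$ is a mild solution of
 \[
  \del_tw=\Lambda w+E_s(g+py-\del_ty).
 \]
 Lemmas~\ref{lem:derivative} and~\ref{lem:q} give $\norm y_{[t]}\lesssim h$ and $\norm{\del_ty}_{[t]}\lesssim h\ell^{-1}$. With Lemma~\ref{lem:stable} we get $\norm{g+py-\del_ty}_{[t]}\lesssim h\ell^{-1}$. The claim follows from \eqref{eq:sg1} and \eqref{eq:conv}.
\end{proof}

\section{The residuum}\label{sec:residuum}

\subsection{Computing the residuum}

Inserting $u_s=y+w$, we obtain
\[
 g=\bigl(-2a_1u_cy-a_2u_c^3\bigr)-\bigl(2a_1u_cw+a_1u_s^2+a_2(u^3-u_c^3)\bigr).
\]
The first bracket is a combination of $\ee^{\pm\im x}$ and $\ee^{\pm3\im x}$ whose coefficients have spectrum in $(-\frac34,\frac34)$. Only the coefficient of $\ee^{\im x}$ contributes to $E_0(\ee^{-\im x}g)$. By \eqref{eq:y} and $\lambda(2)=(2^\s-1)^2$, it equals
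\[
 -2a_1(by_0+\bar by_2)-3a_2\abs b^2b=F(b)+2a_1^2\,\bar b\,q_2(D)b^2,
\]
where
\[
 F(b)=-\gamma\abs b^2b+4a_1^2\,b\,q_0(D)\abs b^2 .
\]
Therefore \eqref{eq:b} becomes
\begin{equation}\label{eq:reduced}
 \begin{aligned}
 \del_tb&=(p-\lambda(1+D))b+E_0\bigl(F(b)+\Res\bigr),\\
 b&=P(t)(\ee^{-\im x}u_0)+\int_0^tP(t-\tau)\bigl(F(b)+\Res\bigr)\dd\tau,
 \end{aligned}
\end{equation}
with the residuum
\[
 \Res=2a_1^2\,\bar b\,q_2(D)b^2-\ee^{-\im x}\bigl(2a_1u_cw+a_1u_s^2+a_2(u^3-u_c^3)\bigr).
\]

\subsection{Estimating the residuum}

\begin{proposition}\label{prop:res}
 On $[0,t_1]$ we have
 \begin{equation}\label{eq:res}
  \norm\Res_{[t]}\lesssim\begin{cases}h\ell^{-4}+h^2\ell^{-1}&\text{if }a_1\neq0,\\h^2\ell^{-4}+h^4&\text{if }a_1=0,\end{cases}
 \end{equation}
 and $\norm{b\,q_0(D)\abs b^2}_{[t]}\lesssim h^2\ell^{-\s_1}$.
\end{proposition}

\begin{proof}
 By the lemmas of Sections~\ref{sec:nonlin} and~\ref{sec:operator}, the four terms of $\Res$ are bounded by multiples of
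 \[
  a_1^2h^2\ell^{-1},\qquad\abs{a_1}h(\ell^{-4}+h\ell^{-1}),\qquad\abs{a_1}h(\ell^{-8}+h^2),\qquad h^2(\ell^{-4}+h^n).
 \]
 Since $h\lesssim\ell^{-1}$, this proves \eqref{eq:res}.

 For the last claim we need a second derivative of $b$. We have
 \[
  \int_0^{t_1}\norm{F(b)+\Res}_{[\tau]}\dd\tau\lesssim1,\qquad\norm{\del_xF(b)}_{[t]}+\norm\Res_{[t]}\lesssim\ell^{-3},
 \]
 where we used Lemma~\ref{lem:derivative} and $q_0\in W$. Apply $\del_x^2$ to the integral equation in \eqref{eq:reduced}. For $\tau>t/2$, let one derivative fall on $F(b)$, and put all other derivatives on $P$. Then \eqref{eq:sg2} gives
 \[
  \norm{\del_x^2b}_{[t]}\lesssim\ell(t)^{-2}+\ell(t)^{-3}\int_{t/2}^t\ell(t-\tau)^{-1}\dd\tau\lesssim\ell(t)^{-2}.
 \]
 Thus $\norm{\abs b^2}_{[t]}+\ell^2\norm{\del_x^2\abs b^2}_{[t]}\lesssim h$. Lemma~\ref{lem:q} with $L=\ell(t)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
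 By Proposition~\ref{prop:semigroup}, there is $K_0\geq M$, depending only on the fixed parameters, such that $\norm{\Psi[v+d]+\ee^{t\Lambda}E_su_0}_{[t]}\leq K_0$ on $[0,t_*]$. Let $K=K_0+2$, and suppose that \eqref{eq:K} holds on $[0,t_1]$. By \eqref{eq:v} and \eqref{eq:reduced}, the function $z=b-v-d$ satisfies
 \begin{align*}
  z={}&-\gamma\int_0^tP(t-\tau)\bigl(\abs b^2b-\abs v^2v\bigr)\dd\tau+\int_0^tP(t-\tau)\bigl(4a_1^2\,b\,q_0(D)\abs b^2+\Res\bigr)\dd\tau\\
  &-\gamma\int_0^t(P-G)(t-\tau)\abs v^2v\dd\tau .
 \end{align*}
 Call the three terms $J_1,J_2,J_3$. By \eqref{eq:sg2}, $\norm{J_1}_{[t]}\lesssim\delta+\int_0^th^2\norm z_{[\tau]}\dd\tau$.

 For $J_2$ we use Proposition~\ref{prop:res} and \eqref{eq:h}. If $a_1=0$, then $\norm{J_2}_{[t]}\lesssim h(0)^2\leq\eps^{\rho_*}$. If $a_1\neq0$, then $\rho_*\leq\s_1\leq1$ and
 \[
  \norm{J_2}_{[t]}\lesssim h(0)+\int_0^{t_*}h^2\ell^{-\rho_*}\dd\tau\lesssim\eps^{\rho_*}.
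 \]
 Indeed, the integrand is $\eps^2\ell^{-\rho_*}$ in (N1) and (N2), and $\eps\ell^{-1-\rho_*}$ with $\rho_*\leq1/2$ in (N3).

 By \eqref{eq:sg3}, $\norm{J_3}_{[t]}\lesssim\int_0^t\zeta(t-\tau)h(\tau)^2\dd\tau$. In (N1) and (N2) this is $\Ord(\eps)$ for $\s\neq1$ and $\Ord(\eps^2)$ for $\s=1$. In (N3) it is at most $\eps\int_0^t(t-\tau)^{-1/2}\tau^{-1/2}\dd\tau=\pi\eps$. In every case it is $\Ord(\eps^{\rho_*})$.

 Since $\int_0^{t_*}h^2\dd t\lesssim1$, Gronwall's inequality yields $\norm z_{[t]}\lesssim\delta+\eps^{\rho_*}$. The function on the left of \eqref{eq:general} equals $\Psi[z]+(u_s-\ee^{t\Lambda}E_su_0)$. By Lemma~\ref{lem:stable}, \eqref{eq:general} therefore holds on $[0,t_1]$, with $C$ independent of $t_1$. For small $\delta_0$ and $\eps_0$ this gives $\norm u_{[t]}\leq K_0+1<K$. By continuity and the continuation criterion, we can take $t_1=t_*$.
\end{proof}

\section{The error estimates}\label{sec:upper}

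\subsection{Amplitudes in Bessel potential spaces}

For $\theta\geq0$ and $\kappa>0$ let $\abs f_{\theta,\kappa}=\norm{\min\{1,\abs\xi\}^\kappa(1+\xi^2)^{\theta/2}\hat f}_{L^2}$. The weight is at most a multiple of $\abs\xi^\kappa+\abs\xi^{\max\{\theta,\kappa\}}$. Thus, by scaling,
\begin{equation}\label{eq:scaling}
 \norm{\eps f(\eps\cdot)}_{H^\theta}\leq\eps^{1/2}\norm f_{H^\theta},\qquad\abs{\eps f(\eps\cdot)}_{\theta,\kappa}\lesssim\eps^{1/2+\kappa}\norm f_{H^{\max\{\theta,\kappa\}}}.
\end{equation}

\begin{lemma}\label{lem:linear}
 Let $\kappa>0$, with $\kappa\leq1$ unless $\s=1$. Put $\eta=\norm{u_0-\Psi[v_0]}_{H^\theta}+\abs{v_0}_{\theta,\kappa}$. In the settings \textup{(N2)} and \textup{(N3)} we have
 \[
  \sup_{t\leq t_*}\bigl(\norm{d(t)}_{H^\theta}+\norm{\ee^{t\Lambda}E_su_0}_{H^\theta}\bigr)\lesssim\eta\qquad\text{and}\qquad\delta\lesssim\eps^{-1/2}\eta .
 \]
\end{lemma}

\begin{proof}
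 The functions $E_s\Psi[v_0]$ and $E_0(\ee^{-2\im x}\bar v_0)$ involve only frequencies $\abs\xi\geq1/8$ of $v_0$. They are therefore $\Ord(\eta)$ in $H^\theta$, which gives the bound for $\ee^{t\Lambda}E_su_0$. Next, write
 \[
  d=P(t)\bigl(\ee^{-\im x}(u_0-\Psi[v_0])+\ee^{-2\im x}\bar v_0\bigr)+(P-G)(t)v_0 .
 \]
 By \eqref{eq:munu}, $\abs{\mu_t}+\abs{\nu_t}\lesssim\min\{1,\abs\xi\}^\kappa\ee^{-ct\xi^2}$. Hence $\abs{\hat d(\xi,t)}\leq\ee^{-ct\xi^2}\abs{\hat f(\xi)}$ for some $f$ with $\norm f_{H^\theta}\lesssim\eta$. It follows that $\norm d_{H^\theta}+t^{1/4}\norm d_{L^\infty}\lesssim\eta$. Since $h\lesssim t^{-1/2}$,
 \[
  \delta\lesssim\eps^{-1/2}\eta\int_0^{t_*}h^2\dd t+\eta\int_0^{t_*}t^{-3/4}\dd t\lesssim\eps^{-1/2}\eta .\qedhere
 \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 Let $v=\eps A(\eps x,\eps^2t)$. By \eqref{eq:scaling}, $\norm v_{H^\theta}\lesssim\eps^{1/2}$ and $\abs v_{\theta,\kappa}\lesssim\eps^{1/2+\kappa}$ uniformly in time.

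 Suppose first that $\kappa>1/2$. Then $\theta>1/2$, and Sobolev's embedding gives $\norm v_{L^\infty}\lesssim\eps$ and $\norm{u_0}_{L^\infty}\lesssim\eps+\eps^{1/2+\kappa}\lesssim\eps$. In Lemma~\ref{lem:linear} we have $\eta\lesssim\eps^{1/2+\kappa}$, so $\delta\lesssim\eps^\kappa$. Theorem~\ref{thm:general} applies in the setting (N2) and yields
 \begin{equation}\label{eq:conclusion}
  \norm{u-\Psi[v]}_{H^\theta}\lesssim\eta+\eps^{1/2}(\delta+\eps^{\rho_*})\lesssim\eps^{1/2+\kappa}.
 \end{equation}

 Now let $\kappa\leq1/2$. We use (N3), in which $\rho_*\geq\kappa$. Continue $A$ slightly beyond $T_*$ and set $\tilde v(t)=v(t+1)$. By \eqref{eq:class}, $\norm{v(t)}_{L^\infty}\lesssim\eps^{1/2}t^{-1/4}$, and hence $\norm{\tilde v}_{[t]}\lesssim1$. Moreover, \eqref{eq:v} and \eqref{eq:tame} give
 \[
  \norm{\tilde v(t)-v(t)}_{H^\theta}\lesssim\norm{(G(1)-\Id)v(t)}_{H^\theta}+\eps^{3/2}\int_t^{t+1}\tau^{-1/2}\dd\tau\lesssim\abs{v(t)}_{\theta,\kappa}+\eps^{3/2}\lesssim\eps^{1/2+\kappa}.
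 \]
 So the pair $(u_0,\tilde v(0))$ also has $\eta\lesssim\eps^{1/2+\kappa}$, and $\norm{u_0}_{[0]}\lesssim1$ by \eqref{eq:data}. Therefore \eqref{eq:conclusion} holds for $\tilde v$, and by the last display also for $v$.

 Finally, $u_0=E_c\Psi[v(0)]$ satisfies \eqref{eq:data} for large $M$. Indeed, $\norm{E_s\Psi[v(0)]}_{H^\theta}\lesssim\abs{v(0)}_{\theta,\kappa}$, and $E_c$ is bounded from $L^2$ to $\Cub$. For $\theta>1/2$ we have $\norm{\eps\psi(0)}_{L^\infty}\lesssim\eps$, so $\eps\psi(0)$ is admissible too.
\end{proof}

\subsection{The non-local amplitude equation}

\begin{proof}[Proof of Theorem~\ref{thm:nonlocal}]
 The operator $Q_\eps\colon H^\theta\to H^{\theta-1}$ has norm $\Ord(\eps^\s)$. Multiplication by an element of $H^\theta$ is bounded on $L^2$ and on $H^\theta$, hence on $H^{\theta-1}$. On bounded time intervals, the heat semi-group maps $H^{\theta-1}$ to $H^\theta$ with norm $\Ord(T^{-1/2})$. Thus \eqref{eq:NGL} is locally well-posed in $H^\theta$. As long as $\norm{A^\eps-A}_{H^\theta}\leq1$,
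 \[
  \norm{(A^\eps-A)(T)}_{H^\theta}\lesssim\int_0^T\norm{(A^\eps-A)(S)}_{H^\theta}\dd S+\eps^\s\int_0^T(T-S)^{-1/2}\dd S .
 \]
 By Gronwall's inequality, $A^\eps$ exists on $[0,T_*]$ for small $\eps$, and $\norm{A^\eps-A}_{H^\theta}\lesssim\eps^\s$.

 The function $v^\eps=\eps A^\eps(\eps x,\eps^2t)$ satisfies $\norm{v^\eps}_{L^\infty}\lesssim\eps$, $\norm{v^\eps}_{L^2}\lesssim\eps^{1/2}$ and $\norm{\del_xv^\eps}_{L^2}+\abs{v^\eps}_{\theta,1}\lesssim\eps^{3/2}$. It solves
 \[
  v^\eps=G(t)v_0+\int_0^tG(t-\tau)\bigl(F(v^\eps)+f\bigr)\dd\tau,\qquad f=4a_1^2v^\eps\bigl(Q_1-q_0(D)\bigr)\abs{v^\eps}^2 .
 \]
 The symbol of $Q_1-q_0(D)$ is $\Ord(\abs\xi)$ on $\R$. For $\abs\xi\leq1/2$ this follows from \eqref{eq:series}, and for $\abs\xi\geq1/2$ from $j\s<1$. Hence $\norm f_{L^2}\lesssim\eps^{7/2}$.

 Next apply Lemma~\ref{lem:linear} with $\kappa=1$, and Theorem~\ref{thm:general} in the setting (N2), to $u_0$ and $v=\eps A(\eps x,\eps^2t)$. They show that \eqref{eq:K} holds on $[0,t_*]$. With Lemma~\ref{lem:stable} and \eqref{eq:res} we obtain
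 \[
  \norm d_{H^\theta}+\norm{u_s}_{H^\theta}+\int_0^{t_*}\norm\Res_{L^2}\dd\tau\lesssim\eps^{3/2}.
 \]
 By \eqref{eq:reduced},
 \[
  b-v^\eps=d+\int_0^t\Bigl(P(t-\tau)\bigl(F(b)-F(v^\eps)+\Res\bigr)+(P-G)(t-\tau)F(v^\eps)-G(t-\tau)f\Bigr)\dd\tau .
 \]
 Since $q_0\in W$, we have $\norm{F(b)-F(v^\eps)}_{L^2}\lesssim\eps^2\norm{b-v^\eps}_{L^2}$ and $\norm{F(v^\eps)}_{L^2}\lesssim\eps^{5/2}$. The norm of $(P-G)(t)$ on $L^2$ is $\Ord(\ell^{-1})$. Therefore
 \[
  \norm{b-v^\eps}_{L^2}\lesssim\eps^{3/2}+\eps^2\int_0^t\norm{b-v^\eps}_{L^2}\dd\tau,
 \]
 and so $\norm{b-v^\eps}_{L^2}\lesssim\eps^{3/2}$. The spectrum of $b$ lies in $[-\frac14,\frac14]$, whence $\norm{b-v^\eps}_{H^\theta}\lesssim\norm{b-v^\eps}_{L^2}+\abs{v^\eps}_{\theta,1}\lesssim\eps^{3/2}$. The claim follows from $u-\eps\psi^\eps=\Psi[b-v^\eps]+u_s$.
\end{proof}

\subsection{Amplitudes without decay}

In this subsection we use the setting (N1).

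\begin{proof}[Proof of Theorem~\ref{thm:bounded}(i)]
 Let $v=\eps A(\eps x,\eps^2t)$. If $\phi\in C_c^\infty$ is constant near $0$, all moments of positive order of the kernel of $\phi(D)$ vanish. Since $A(0)\in C_b^\kappa$, Taylor's formula gives
 \begin{equation}\label{eq:Jackson}
  \norm{(\phi(D/L)-\phi(0))v_0}_{L^\infty}\lesssim\eps^{1+\kappa}L^{-\kappa}\qquad(L>0).
 \end{equation}
 Put $v^\flat=\chi(2D)v_0$. By \eqref{eq:Jackson}, $v_0-v^\flat$ and $u_0-\Psi[v^\flat]$ are $\Ord(\eps^{1+\kappa})$ in $L^\infty$. The functions $E_s\Psi[v^\flat]$, $E_0(\ee^{-2\im x}\overline{v^\flat})$ and $\nu_t(D)v^\flat$ vanish. Thus, in $L^\infty$,
 \[
  \ee^{t\Lambda}E_su_0=\Ord(\eps^{1+\kappa}),\qquad d=\ee^{pt}\mu_t(D)v^\flat+\Ord(\eps^{1+\kappa}).
 \]
 If $\s=1$, then $\mu_t=0$. Otherwise $\kappa\leq1$. We then decompose $\mu_t=\sum_{j\leq0}\mu_t\beta_j$ and use \eqref{eq:Jackson} with $L=2^j$ and a function $\phi$ that vanishes near $0$ and equals $1$ on $I_0$. With Lemma~\ref{lem:mult} and \eqref{eq:munu}, this gives
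 \[
  \norm{\mu_t(D)v^\flat}_{L^\infty}\lesssim\eps^{1+\kappa}\sum_{j\leq0}t\,2^{(3-\kappa)j}\ee^{-ct4^j}\leq\eps^{1+\kappa}\sum_{j\leq0}t\,4^j\ee^{-ct4^j}\lesssim\eps^{1+\kappa}.
 \]
 Hence $\norm d_{L^\infty}\lesssim\eps^{1+\kappa}$ and $\delta\lesssim\eps^\kappa$. The claim follows from Theorem~\ref{thm:general}.
\end{proof}

For general initial data we let the solution select its own amplitude.

\begin{proposition}\label{prop:attract}
 For $M,T_*>0$ there are $C,\eps_0>0$ such that the following holds for $\eps\leq\eps_0$ and $p\in[0,\eps^2]$. Let $u_0\in\Cub$ with $\norm{u_0}_{L^\infty}\leq M\eps$. Suppose that the solution of \eqref{eq:v} with $v_0=E_0(\ee^{-\im x}u_0)$ satisfies $\norm v_{L^\infty}\leq M\eps$ on $[0,t_*]$. Then $u$ exists on $[0,t_*]$ and
 \[
  \norm{u(t)-\Psi[v(t)]}_{L^\infty}\leq C\eps\bigl(\zeta(t)+\eps^\rho\bigr).
 \]
\end{proposition}

\begin{proof}
 Here $d=\ee^{pt}\mu_t(D)(\ee^{-\im x}u_0)$. Proposition~\ref{prop:semigroup} gives $\norm d_{[t]}+\norm{\ee^{t\Lambda}E_su_0}_{[t]}\lesssim\zeta(t)$, and so $\delta\lesssim\eps^2\int_0^{t_*}\zeta\dd t\lesssim\eps^\rho$. Now apply Theorem~\ref{thm:general}.
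\end{proof}

The following iteration is modelled on \cite{Sch94b,MielkeSchneider}.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}(ii)]
 For a bounded solution of \eqref{eq:v}, the function $V=\abs v^2$ satisfies $\del_tV\leq\s^2\del_x^2V+2pV-2\gamma V^2$. Comparison with spatially constant supersolutions shows that $v$ is global and
 \begin{equation}\label{eq:max}
  \norm{v(t)}_{L^\infty}\leq\ee^{pt}\norm{v_0}_{L^\infty},\qquad\norm{v(t)}_{L^\infty}^2\leq\frac1\gamma\Bigl(p+\frac1{2t}\Bigr).
 \end{equation}
 Let $S=64/\gamma$ and $\Gamma=\max\{1,(128/\gamma)^{1/2}\}$. Suppose that $\norm{u(t')}_{L^\infty}\leq R$ for some $t'\geq0$ and some $R\geq\Gamma\eps$. We apply Proposition~\ref{prop:attract} from time $t'$, with $p=\eps^2$, with $R$ in place of $\eps$ and with $S$ in place of $T_*$. By the first bound in \eqref{eq:max}, its hypothesis holds with $M=\ee^S\norm\chi_W$. By the second, $\abs{\Psi[v(S/R^2)]}\leq R/4$. Hence there is $R_0>0$, independent of $\eps$, such that for $\Gamma\eps\leq R\leq R_0$
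 \[
  \sup_{t\in[t',t'+S/R^2]}\norm{u(t)}_{L^\infty}\lesssim R\qquad\text{and}\qquad\norm{u(t'+S/R^2)}_{L^\infty}\leq R/2 .
 \]
 For $\eps\leq R_0/\Gamma$ we iterate this with $R_j=\max\{2^{-j}R_0,\Gamma\eps\}$ and the times $\tau_0=0$, $\tau_{j+1}=\tau_j+S/R_j^2$. The solution is therefore global and $\Ord(R_j)$ on $[\tau_j,\tau_{j+1}]$. As long as $R_j>\Gamma\eps$, we have $\tau_{j+1}\leq\frac43SR_j^{-2}$. This proves $\norm{u(t)}_{L^\infty}\lesssim\eps+(1+t)^{-1/2}$.

 Now let $t_0\geq\eps^{-2}$ and $t'=t_0-\frac12\eps^{-2}$, so that $\norm{u(t')}_{L^\infty}\lesssim\eps$. By \eqref{eq:max}, Proposition~\ref{prop:attract} applies from time $t'$ with $T_*+\frac12$ in place of $T_*$. Since $\zeta(t)\lesssim\eps^\rho$ for $t\geq\frac12\eps^{-2}$, the function $A$ defined by $\eps A(\eps x,\eps^2t)=v(x,t-t')$ has the required properties.
\end{proof}

\section{Optimality}\label{sec:lower}

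In this section $p=\eps^2$. We first convert smallness in $L^2$ into smallness in $L^\infty$.

\begin{lemma}\label{lem:smoothing}
 Let $u$ solve \eqref{eq:SH} on $[0,1]$ with $\norm{u(t)}_{L^\infty}\leq M$ and $\norm{u(t)}_{L^2}\leq\eta$ for all $t$. Then $\norm{u(1)}_{L^\infty}\leq C_M\eta$.
\end{lemma}

\begin{proof}
 Choose an integer $J>1/(4\s)$ and let $1/r_j=(1-j/J)/2$ for $0\leq j\leq J$. By Lemma~\ref{lem:kernel} and Young's inequality, $\ee^{t\Lambda}$ maps $L^{r_j}$ to $L^{r_{j+1}}$ with norm $\Ord(t^{-1/(4\s J)})$, which is integrable on $(0,1)$. Since $\abs{N(u)}\lesssim\abs u$, Duhamel's formula on $[t-1/J,t]$ gives
 \[
  \sup_{(j+1)/J\leq t\leq1}\norm{u(t)}_{L^{r_{j+1}}}\lesssim\sup_{j/J\leq t\leq1}\norm{u(t)}_{L^{r_j}}.
 \]
 We use this for $j=0,\dots,J-1$.
\end{proof}

\subsection{The exponent $\rho$}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
 Suppose that, along a sequence $\eps\to0$, the solutions $u=u_\eps$ satisfy
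 \begin{equation}\label{eq:contra}
  \sup_t\norm{u-\eps\psi}_{L^r}=o(\eps^{1-1/r+\rho}).
 \end{equation}
 Choose $0<T_1<T_2\leq T_*$ such that $A(T)\neq0$ in $L^2$ for all $T\in[T_1,T_2]$. On this interval $A$ is bounded in every $H^m$.

 \emph{Step 1: a pointwise bound.} We may assume that $\norm u_{L^\infty}\lesssim\eps$ on $[T_1/\eps^2,T_2/\eps^2]$. For $r=\infty$ this follows from \eqref{eq:contra}. For $r=2$, Lemma~\ref{lem:smoothing} shows that $u(T_1/\eps^2)$ is $\Ord(\eps^{1/2})$ in $L^2\cap L^\infty$. Take $T_1/\eps^2$ as initial time and use (N3) with $\theta=0$. Lemma~\ref{lem:linear} with $\kappa=1$, together with \eqref{eq:scaling} and \eqref{eq:contra}, gives $\delta\to0$. By Theorem~\ref{thm:general}, $\norm{u(T_1/\eps^2+t)}_{L^\infty}\lesssim(\eps/\ell(t))^{1/2}$. It remains to replace $T_1$ by $(T_1+T_2)/2$.

 \emph{Step 2: slow variables.} We now regard $U=u/\eps$, $B=b/\eps$ and $\psi$ as functions of $(X,T)\in\R\times[T_1,T_2]$, and let $D=-\im\del_X$. These functions are uniformly bounded. By \eqref{eq:contra}, $U-\psi=o(\eps^\rho)$ in $L^r(\mathrm dX)$, uniformly in $T$. Moreover,
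 \[
  B-A=\chi(\eps D)\bigl(\ee^{-\im X/\eps}(U-\psi)\bigr)+(\chi(\eps D)-\Id)A+\chi(\eps D)\bigl(\ee^{-2\im X/\eps}\bar A\bigr).
 \]
 The last two terms involve only frequencies $\abs\xi\geq1/(8\eps)$ of $A$, so they are smaller than any power of $\eps$. Thus $B-A=o(\eps^\rho)$ in $L^r$ as well.

 We write $\langle f,\varphi\rangle=\iint f\bar\varphi\dd X\dd T$ and use test functions $\varphi=\phi(X)\vartheta(T)$ with $\hat\phi\in C_c^\infty(\R)$ and $\vartheta\in C_c^\infty((T_1,T_2))$. Their span is dense in $L^2(\R\times(T_1,T_2))$.

 \emph{Step 3: the case $\rho=n$.} This means that $a_1\neq0$ and $\s\geq1$, or that $a_1=0$ and $\s=1$. The obstruction is the harmonic $k=n+1$. Testing \eqref{eq:SH} with $\varphi\ee^{\im kX/\eps}$ gives
 \[
  \bigl\langle U,\ee^{\im kX/\eps}\bigl(\lambda(k+\eps D)-\eps^2\del_T-\eps^2\bigr)\varphi\bigr\rangle=-\bigl\langle a_1\eps U^2+a_2\eps^2U^3,\ee^{\im kX/\eps}\varphi\bigr\rangle .
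 \]
 The test function on the left is bounded in $L^1\cap L^2$, and its spectrum stays within a fixed distance of $k/\eps$. So $U-\psi$ contributes $o(\eps^n)$, and $\psi$ contributes less than any power of $\eps$. By the Riemann-Lebesgue lemma, the right-hand side is $-a_n\eps^n\langle A^k,\varphi\rangle+o(\eps^n)$. Since $a_n\neq0$, we obtain $A^k=0$ on $[T_1,T_2]$, a contradiction.

 \emph{Step 4: the case $\rho<n$.} This means that $a_1\neq0$ and $\s<1$, or that $a_1=0$ and $\s\neq1$. By Step~1, \eqref{eq:K} holds in the setting (N1) with initial time $T_1/\eps^2$. On the support of $\vartheta$ we have $\ell\gtrsim1/\eps$, so \eqref{eq:res} gives $\norm\Res_{L^\infty}\lesssim\eps^{3+n}$. There, \eqref{eq:reduced} reads
 \[
  \del_TB=-\eps^{-2}\lambda(1+\eps D)B+B+\chi(\eps D)\bigl(-\gamma\abs B^2B+4a_1^2B\,q_0(\eps D)\abs B^2\bigr)+\Ord(\eps^n),
 \]
 with the error measured in $L^\infty$. We test with $\varphi$ and move $\del_T$, $\eps^{-2}\lambda(1+\eps D)$ and $\chi(\eps D)$ onto $\varphi$. The resulting test functions are bounded in $L^1\cap L^2$, and $\chi(\eps D)\varphi=\varphi$ for small $\eps$. As $q_0(\eps\cdot)$ is bounded in $W$, replacing $B$ by $A$ costs $o(\eps^\rho)$. Subtracting \eqref{eq:GL} and using \eqref{eq:Taylor}, we arrive at
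 \begin{equation}\label{eq:defect}
  4a_1^2\bigl\langle A\,q_0(\eps D)\abs A^2,\varphi\bigr\rangle-\eps\s^2(\s-1)\langle D^3A,\varphi\rangle=o(\eps^\rho).
 \end{equation}
 If $a_1=0$, then $\rho=1$ and \eqref{eq:defect} gives $\del_X^3A=0$. Since $A(T)\in L^2$, this forces $A(T)=0$.

 If $a_1\neq0$, then $\rho=\s<1$. By \eqref{eq:series} and dominated convergence, $\eps^{-\s}q_0(\eps D)\abs A^2\to2\abs D^\s\abs A^2$ in $L^2$. So \eqref{eq:defect} gives $8a_1^2A\abs D^\s\abs A^2=0$. Multiplying by $\bar A$ and integrating in $X$, we find $\norm{\abs D^{\s/2}\abs A^2}_{L^2}=0$, and again $A(T)=0$. In both cases this contradicts the choice of $[T_1,T_2]$.
\end{proof}

\subsection{The exponent $\theta$}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
 Decreasing $\theta'$ only strengthens the claim, so we may assume $\theta'\neq1/2$. Let
 \[
  \hat A(\xi,0)=c\,\abs\xi^{-1/2-\theta'}\mathbf 1_{\xi\leq-1}.
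 \]
 Choose $\theta''\in[\theta,\theta')$, with $\theta''>1/2$ if $\theta'>1/2$. For small $c>0$ the solution $A$ exists in $C([0,T_*],H^{\theta''})$. The function $v=\eps A(\eps x,\eps^2t)$ satisfies $\norm v_{L^2}\lesssim\eps^{1/2}$. Furthermore, $\norm v_{L^\infty}\lesssim\eps^{1/2}t^{-1/4}$ if $\theta'<1/2$, and $\norm v_{L^\infty}\lesssim\eps$ if $\theta'>1/2$. Since $\theta'<\rho\leq n$, in both cases
 \[
  \sup_{1\leq t\leq2}\bigl(\norm{N(\Psi[v(t)])}_{L^2}+\norm{v(t)-G(t)v_0}_{L^2}\bigr)=o(\eps^{1/2+\theta'}).
 \]
 Let $\mathcal E=\sup_t\norm{u_\eps-\Psi[v]}_{L^2}$. On $[1,2]$ both $u_\eps$ and $\Psi[v]$ are uniformly bounded, so $\norm{N(u_\eps)-N(\Psi[v])}_{L^2}\lesssim\mathcal E$. Duhamel's formula for $u_\eps$ on $[1,2]$ now gives
 \begin{equation}\label{eq:twotimes}
  \norm{\Psi[G(2)v_0]-\ee^\Lambda\Psi[G(1)v_0]}_{L^2}\lesssim\mathcal E+o(\eps^{1/2+\theta'}).
 \end{equation}
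 We evaluate the Fourier transform of the function on the left at $1+\xi$ with $\xi<-2$. The conjugate terms do not contribute, because $\hat v_0(-\xi-2)=0$. The result is
 \[
  c\,\eps^{1/2+\theta'}\abs\xi^{-1/2-\theta'}\ee^{2\eps^2-\s^2\xi^2}\bigl(\ee^{-\s^2\xi^2}-\ee^{-\lambda(1+\xi)}\bigr).
 \]
 The bracket does not depend on $\eps$ and tends to $\ee^{-4\s^2}-1\neq0$ as $\xi\to-2$. Hence the left-hand side of \eqref{eq:twotimes} is at least a fixed positive multiple of $\eps^{1/2+\theta'}$. The same then holds for $\mathcal E$ when $\eps$ is small.
\end{proof}

\end{document}
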